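\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\fF}{\mathfrak F}
\newcommand{\hF}{\widehat{\mathfrak F}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\hA}{\widehat A}
\newcommand{\hI}{\widehat I}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BN}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\BB}{\operatorname{Bar}}
\newcommand{\Cous}{\operatorname{Cous}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\iso}{\overset{\sim}{\lra}}
\newcommand{\chap}[1]{\bigskip\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{Bar complexes and localization of $\mathfrak u$-modules}
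\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{} This paper contains a short proof of the main results of
Finkelberg and Schechtman in \cite{fs}: their Theorems 8.18, 8.23, 12.7 and
12.8, together with Theorems 10.6 and 10.8 on which the last two rest.
They appear below as Theorems \ref{main} and \ref{mainC}, which

--- identify the vanishing cycles at the origin of a standard
Goresky--MacPherson sheaf on a configuration space with a weight space of an
irreducible highest weight module;

--- identify the stalk of that sheaf at the origin with a weight component of
the Hochschild complex of the module;

--- do the same for a fusion of such sheaves and the tensor product of the
modules.

The extensions by $!$ and by $*$ are treated at the same time, and the
canonical map between them is identified with the contravariant form. The
monodromy parameters are arbitrary non-zero scalars. Cartan data of finite type
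and roots of unity enter only in Chapter 4.

\subsection{} The method is to regard each highest weight as one more generator
of the algebra, and each marked point as one more moving point. Only the
diagonal stratification is then left. Cutting the space according to the order
of the real parts of the points produces the bar complex of the enlarged
algebra. The stalk of the fusion is the part of this complex in which the new
generators occupy separate entries in a prescribed order. The vanishing cycles
are the part in which, moreover, no entry precedes them. Both parts are
evaluated by the exactness of the bar resolution.

The main technical steps of \cite{fs} thereby become unnecessary: the duality
theorems for generalized vanishing cycles (\cite{fs1}, 3.5 and \cite{fs}, 7.4),
the computations with dual chains (Sections 6 and 8), the Additivity Theorem
(9.3), and the expansion of the coaction in quantum commutators (2.20--2.24).
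We take only definitions from \cite{fs}. Besides the basic formalism of
perverse sheaves, we use Poincar\'e duality and the description of nearby and
vanishing cycles by a half-plane, recalled in \ref{halfplane}.

\subsection{} The relation between local systems on configuration spaces and
quantum groups goes back to Schechtman and Varchenko \cite{sv}. The proof of
\cite{fs} is also in the book \cite{bfs}. Gaitsgory and Lysenko (\cite{gl},
Theorem 29.2.3) take another route, through Koszul duality and $E_2$-algebras.
Both \cite{bfs} and \cite{gl} obtain an equivalence of categories, which is not
considered here.

Several ingredients of our proof are known. Realizing a highest weight module
by adjoining a letter to a shuffle algebra is an idea of Rosso; see \cite{f}
for an account. The cells used in Section \ref{standard} are those of Fox and
Neuwirth \cite{fn}; for their relation to shuffle algebras see \cite{st} and
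\cite{etw}. The Cousin complex of tubes is due to Kapranov and Schechtman
\cite{ks1}, and Theorem \ref{diag} is in substance contained in their paper
\cite{ks2}, where modules are left for future work. We prove both directly; the
two-sided estimate in \ref{pure} follows a pattern familiar from \cite{mv}.

The closest earlier treatments of marked points are those of Semikhatov and
Tipunin \cite{st} and of Hoang \cite{h}. Both attach a bimodule over the
shuffle algebra to a line through a puncture, and Hoang expresses twisted
homology of configurations in a punctured plane by a derived tensor product of
these bimodules. This corresponds to the stalk of the $*$-extension. What is
added here is the reduction of the whole theorem, including intermediate
extensions, fusion and vanishing cycles, to the diagonal case.

\subsection{}\label{notations} {\em Notations.} Let $B$ be a field of
characteristic $0$, $I$ a finite set and $n\geq 0$. Put
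$\hI=I\sqcup\{z_0,\ldots,z_n\}$ and fix a symmetric matrix
$(q_{ab})_{a,b\in\hI}$ with entries in $B^\times$. It extends to a
bimultiplicative function on $\BN[\hI]$, whose value on the degrees of
homogeneous elements $x,y$ is written $q(x,y)$.

To recover the setting of \cite{fs}, write $\Lambda_k$ for the weight called
$\Lambda_{-k}$ there, and take
\begin{equation}\label{param}
q_{ij}=\zeta^{i\cdot j},\qquad
q_{iz_k}=\zeta_i^{-\langle i,\Lambda_k\rangle},\qquad
q_{z_kz_l}=\zeta^{\Lambda_k\cdot\Lambda_l}\quad(k\neq l).
\end{equation}
Here $\zeta_i=\zeta$ for Sections 2--11 of \cite{fs}, and
$\zeta_i=\zeta^{i\cdot i/2}$ for Section 12. The entries $q_{z_kz_k}$ play no
role. For a vector $y$ of weight $\lambda$ we then have
$q(i,y)=\zeta_i^{-\langle i,\lambda\rangle}$.

The symbol $?$ stands for $!$, $*$ or $!*$. Duals are graded duals, and the dual
of a homogeneous component keeps its degree. Functors on sheaves are derived.

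\chap{CHAPTER 1. Algebraic part.}

\section{Free algebras and Verma modules}

This section recalls the definitions of \cite{fs}, Sections 2, 3 and 5.

\subsection{}\label{free} Let $\hF$ be the free algebra on generators
$\theta_a$, $a\in\hI$. We identify its monomials with words. Give
$\hF\otimes\hF$ the product $(x\otimes y)(x'\otimes y')=q(y,x')\,xx'\otimes yy'$,
and let $\Delta:\hF\to\hF\otimes\hF$ be the homomorphism with
$\Delta\theta_a=\theta_a\otimes1+1\otimes\theta_a$.

The dual $\hF^*$ has the basis $w^*$ dual to the words. Its coproduct is dual to
the product of $\hF$. Its product is dual to $\Delta$, that is,
\begin{equation}\label{shuffle}
u^*\cdot v^*=\sum_w\Big(\prod q_{ab}\Big)w^*.
\end{equation}
The sum is over all shuffles $w$ of the words $u$ and $v$. The product is over
the pairs consisting of a letter $a$ of $u$ and a letter $b$ of $v$ such that
$b$ precedes $a$ in $w$.

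Let $S:\hF\to\hF^*$ be the algebra map with $S(\theta_a)=\theta_a^*$, and put
$S(x,y)=S(x)(y)$. Thus
\begin{equation}\label{hopf}
S(xx',y)=S(x\otimes x',\Delta y).
\end{equation}
By (\ref{shuffle}), $S(w,w')$ is the sum, over the permutations taking $w$ to
$w'$, of the product of $q_{ab}$ over the inverted pairs of letters. So the form
$S$ is symmetric, and hence the map $S$ also respects coproducts.

Let $\theta_i\otimes\delta_i(y)$ be the part of $\Delta y$ whose first factor has
degree $i$. Then
$$
\delta_i(xy)=\delta_i(x)y+q(i,x)\,x\delta_i(y),\qquad
S(\theta_ix,y)=S(x,\delta_iy).
$$
Put $\hA_!=\hF$, $\hA_*=\hF^*$ and $\hA_{!*}=S(\hF)$. Let $A_?\subset\hA_?$ be the
subalgebra of degree zero in all $z_k$. In the notation of \cite{fs},
$A_!=\fF$, $A_*=\fF^*$ and $A_{!*}=\ff$. A superscript $+$ denotes the
augmentation ideal.

\subsection{} The Verma module $V_k=V(\Lambda_k)$ is the free left $\fF$-module
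on a generator $v_k$ of degree $z_k$. It carries operators $\epsilon_i$, $i\in I$,
with $\epsilon_iv_k=0$ and
\begin{equation}\label{eps}
\epsilon_i(\theta_jy)=\delta_{ij}\big(1-q(i,y)^2\big)y+q_{ij}\,\theta_j\epsilon_iy .
\end{equation}
Let $S_k$ be the bilinear form on $V_k$ for which different degrees are
orthogonal, $S_k(v_k,v_k)=1$ and $S_k(\theta_iy,y')=S_k(y,\epsilon_iy')$. We also
regard it as a map $V_k\to V_k^*$. Its image is $L_k=L(\Lambda_k)$.

The coaction $\Delta_k:V_k\to\fF\otimes V_k$ is given by
$\Delta_kv_k=1\otimes v_k$ and $\Delta_k(\theta_iy)=\tau_i(\Delta_ky)$, where
\begin{equation}\label{tau}
\tau_i(x\otimes y)=\theta_ix\otimes y-q(i,x)q(i,y)^2\,x\theta_i\otimes y
+q(i,x)\,x\otimes\theta_iy .
\end{equation}
Since $\tau_i(1\otimes y)=1\otimes\theta_iy+(1-q(i,y)^2)\theta_i\otimes y$, this
recursion unwinds to the formula in \cite{fs}, 2.18. The action of $\fF^*$ on
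$V_k^*$ is the transpose of $\Delta_k$.

\subsection{} Let $M_{k,?}$ be $V_k$, $V_k^*$, $L_k$ for $?=\,!,\ *,\ !*$
respectively, and put $M_?=M_{0,?}\otimes\cdots\otimes M_{n,?}$. For $?=\,!$ and
$*$, the algebra $A_?$ acts on $M_?$ through its iterated coproduct and the rule
$$
(a_0\otimes\cdots\otimes a_n)(y_0\otimes\cdots\otimes y_n)=
\prod_{k<l}q(y_k,a_l)\cdot a_0y_0\otimes\cdots\otimes a_ny_n .
$$
The action of $\ff$ on $M_{!*}$ is induced by that of $\fF$ on $M_!$. It is well
defined by (\ref{compat}) below; the associativity of the action on $M_*$ will
follow from \ref{tensor}. Every tensor product of maps $S$ and $S_k$ is again
denoted by $S$.

The Hochschild complex $C^\bullet_A(M)$ has $(A^+)^{\otimes r}\otimes M$ in
degree $-r$. With $a_0\in M$, its differential is
$$
d(a_r|\ldots|a_0)=\sum_{p=0}^{r-1}(-1)^p\,a_r|\ldots|a_{p+1}a_p|\ldots|a_0 .
$$

\section{Bimodules and bar complexes}

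\subsection{} Let $P_{k,?}\subset\hA_?$ be the part of degree one in $z_k$ and of
degree zero in the other $z_l$. It is an $A_?$-bimodule. Put
$\ad_i(y)=\theta_iy-q(i,y)\,y\theta_i$ for $y\in\hF$, and define
$\iota:V_k\to P_{k,!}$ and $\iota:V_k^*\to P_{k,*}$ by
$$
\iota(v_k)=\theta_{z_k},\qquad \iota(\theta_iy)=\ad_i\iota(y),\qquad
\iota\big((uv_k)^*\big)=(uz_k)^* .
$$
In this section $u,u'$ denote words in $I$. Clearly
\begin{equation}\label{lead}
\iota(uv_k)=uz_k+(\text{a combination of words not ending in }z_k).
\end{equation}

\subsection{Lemma}\label{embed} {\em The form $S_k$ is symmetric,
$S\iota=\iota S_k$, and $S_k(xy)=S(x)S_k(y)$ for $x\in\fF$, $y\in V_k$.}

{\bf Proof.} The product rule for $\delta_i$ gives, for $y\in\hF$,
$$
\delta_i\ad_j(y)=\delta_{ij}\big(1-q(i,y)^2\big)y+q_{ij}\ad_j\delta_i(y).
$$
Next, for $x,y\in\hF$ the element
$\Delta\theta_i\cdot(x\otimes y)-q(i,xy)\,(x\otimes y)\cdot\Delta\theta_i$
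is the right side of (\ref{tau}) with $\theta_iy$ replaced by $\ad_i(y)$. For
$y=1$ it is $\ad_i(x)\otimes1$. By induction on the degree of $y\in V_k$ we get
$$
\delta_i\iota(y)=\iota(\epsilon_iy),\qquad
\Delta\iota(y)=\iota(y)\otimes1+(1\otimes\iota)\Delta_ky .
$$
The first identity gives $S(uz_k,\iota y)=S_k(uv_k,y)$. The second one, with
(\ref{hopf}), gives $S(uz_ku',\iota y)=0$ for non-empty $u'$. By (\ref{lead}) it
follows that $S(\iota y',\iota y)=S_k(y',y)$. Hence $S_k$ is symmetric, and the
two values just computed say that $S\iota=\iota S_k$. Finally,
$$
S_k(xuv_k,y)=S(xuz_k,\iota y)=S(x\otimes uz_k,\Delta\iota y)
=S(x\otimes uv_k,\Delta_ky),
$$
which is the last assertion. $\Box$

Since $S$ respects coproducts and degrees, we conclude that
\begin{equation}\label{compat}
S(xy)=S(x)S(y)\qquad(x\in\fF,\ y\in M_!).
\end{equation}
Also $\iota$ maps $L_k$ to $P_{k,!*}$. We now omit the index $?$ from statements
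valid in all three cases.

\subsection{Lemma}\label{freeness} {\em The map $M_k\otimes A\to P_k$,
$y\otimes a\mapsto\iota(y)a$, is bijective.}

{\bf Proof.} By (\ref{lead}), $\iota(uv_k)u'$ is $uz_ku'$ plus words with more
letters after $z_k$. By (\ref{shuffle}), $(uz_k)^*\cdot u'^*$ is $(uz_ku')^*$ plus
words with fewer letters after $z_k$. So for $!$ and $*$ the map is
unitriangular. These two bijections carry $S_k\otimes S$ to $S$, and passing to
images gives the case $!*$. $\Box$

\subsection{Lemma}\label{tensor} {\em The map
$$
\mu:M\lra P_0\otimes_A\cdots\otimes_AP_n\otimes_AB,\qquad
y_0\otimes\cdots\otimes y_n\mapsto\iota y_0\otimes\cdots\otimes\iota y_n\otimes1,
$$
is an isomorphism of left $A$-modules, and it commutes with $S$.}

{\bf Proof.} It is bijective by \ref{freeness} and commutes with $S$ by
\ref{embed}. It remains to prove that $ay=\mu^{-1}(a\mu(y))$.

In the case $!$ we may take $a=\theta_i$. Move $\theta_i$ to the right through
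all the factors, using
$\theta_i\iota(y_k)=\iota(\theta_iy_k)+q(i,y_k)\iota(y_k)\theta_i$. As $\theta_i$
kills $B$, the result is the image under $\mu$ of
$$
\sum_kq(i,y_0)\cdots q(i,y_{k-1})\;
y_0\otimes\cdots\otimes\theta_iy_k\otimes\cdots\otimes y_n=\theta_iy .
$$
By (\ref{compat}), in the other two cases the identity holds for all
$a\in S(\fF)$ and $y\in S(M_!)$. This settles $!*$.

In the case $*$, the coefficients of both sides in the bases of words are
universal integer polynomials in the $q_{ab}$, because the maps in
\ref{freeness} are unitriangular. So we may assume that the $q_{ab}=q_{ba}$ are
indeterminates. The matrices of $S$ and $S_k$ are polynomial too, and become
identity matrices when all $q_{ab}=0$. Thus $S$ and $S_k$ are surjective over
the field of rational functions, and the identity holds for all $a$ and $y$.
$\Box$

\subsection{}\label{bar} The bar complex $\BB(\hA)$ has $(\hA^+)^{\otimes r}$ in
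degree $-r$, with
\begin{equation}\label{bard}
d[b_r|\ldots|b_1]=\sum_{p=1}^{r-1}(-1)^p[b_r|\ldots|b_{p+1}b_p|\ldots|b_1].
\end{equation}
Let $G$ be the span of the tensors in which $n+1$ entries lie, from left to
right, in $P_0,\ldots,P_n$, and all other entries lie in $A^+$. It is a
subquotient of $\BB(\hA)$: its differential omits the terms of (\ref{bard}) that
multiply $P_k$ by $P_{k+1}$. Let $Q\subset G$ be the subcomplex spanned by the
tensors whose leftmost entry lies in $P_0$.

\subsection{Proposition}\label{algebra} {\em There are graded
quasi-isomorphisms, commuting with $S$,
$$
Q\lra M[n+1],\qquad G\lra C^\bullet_A(M)[n+1].
$$}

{\bf Proof.} For a right $A$-module $P$ and a complex $W$ of left $A$-modules,
let $\BB(P,W)=\bigoplus_sP\otimes(A^+)^{\otimes s}\otimes W$ be the total
two-sided bar complex. All our complexes are finite in each multidegree. So
$\BB(P,-)$ preserves quasi-isomorphisms, and for free $P$ the augmentation
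$\BB(P,W)\to P\otimes_AW$ is a quasi-isomorphism, by the exactness of the bar
resolution (\cite{m}, Ch.~X, \S2).

Put $Q_{n+1}=B$, and let $Q_k$ be $\BB(P_k,Q_{k+1})$ with its degrees lowered by
one. Then $Q=Q_0$ and $G=\BB(B,Q)$; the signs in (\ref{bard}) are those of the
total complexes, because the entries are counted from the right. By
\ref{freeness}, the successive augmentations give a quasi-isomorphism of
complexes of left modules
$Q\to(P_0\otimes_A\cdots\otimes_AP_n\otimes_AB)[n+1]$. The target is $M[n+1]$ by
\ref{tensor}. Now apply $\BB(B,-)$. $\Box$

\section{Symmetrization}

\subsection{}\label{unfold} Fix $\nu=\sum\nu_ii\in\BN[I]$ and a map $\pi:J\to I$
whose fibers have cardinalities $\nu_i$. Let $\Sigma$ be the group of
permutations of $J$ that preserve $\pi$. Put $N=|J|$,
$E=J\sqcup\{z_0,\ldots,z_n\}$ and $e=|E|=N+n+1$. Extend $\pi$ to $E\to\hI$ by
$\pi(z_k)=z_k$, and put $q_{ab}=q_{\pi(a)\pi(b)}$ for $a,b\in E$. A subscript
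$\nu$ on a module or a complex denotes the component of degree
$\nu+z_0+\cdots+z_n$.

Repeat \ref{free} and (\ref{bard}) with the alphabet $E$ in place of $\hI$. Let
$\BB^E_?$ be the part of the resulting bar complex in which each letter occurs
exactly once. As a vector space it is a direct sum over the ordered partitions
$(E_r|\ldots|E_1)$ of $E$, where $E_p$ is the set of letters in the entry $b_p$.

\subsection{Lemma}\label{sym} {\em There are isomorphisms of complexes
$\BB(\hA_?)_\nu\iso(\BB^E_?)^\Sigma$. They commute with $S$ and keep each $z_k$ in
its entry.}

{\bf Proof.} For $!$ and $*$ the complexes have bases of words divided by bars.
Send such a word in $\hI$ to the sum of its lifts to $E$. The lifts form a single
$\Sigma$-orbit, so we get a bijection onto the invariants. Both $d$ and $S$ are
sums of operations that rearrange positions and erase bars, with coefficients
depending only on the word in $\hI$. Each operation takes lifts bijectively to
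lifts, so our map commutes with $d$ and $S$. For $!*$, pass to the images of $S$;
taking invariants is exact. $\Box$

\chap{CHAPTER 2. Geometric part.}

\section{Tubes}

\subsection{} Let $\BA=\BC^E$, with coordinates $t_a=x_a+\sqrt{-1}\,y_a$,
stratified by the diagonals $t_a=t_b$. Perverse sheaves on $\BA$ are understood
to be smooth along this stratification.

The real diagonals cut $\BR^E$ into {\em facets}. A facet $F$ of dimension $r$
is the same as an ordered partition $(E_r|\ldots|E_1)$: on $F$ the coordinates in
$E_p$ have a common value $\xi_p$, and $\xi_r>\cdots>\xi_1$. In particular the
open facets, or {\em chambers}, are the words containing each letter of $E$ once.
Write $F\leq F'$ if $F\subset\overline{F'}$. The {\em tube} and the {\em star} of
$F$ are
$$
T_F=F+\sqrt{-1}\,\BR^E,\qquad \St_F=\bigcup_{F'\geq F}T_{F'} .
$$
The star is open and convex, being defined by those inequalities $x_a>x_b$ that
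hold on $F$.

\subsection{}\label{boxes} A {\em box over $F$} is a closed convex cone
$Y=\overline F+\sqrt{-1}\,\overline{F'}$, where $F'$ is any facet. Let $B_Y$ be the
constant sheaf on $Y$, and let $\CD\subset D^b(\BA)$ be the triangulated
subcategory generated by all $B_Y$. By the five lemma, {\em a morphism of
triangulated functors on $\CD$ is an isomorphism as soon as it is one on boxes.}

Every perverse sheaf lies in $\CD$. Indeed, each cell $F+\sqrt{-1}\,F'$ is convex
and lies in one stratum. So a perverse sheaf is a finite iterated extension of
shifts of constant sheaves on cells, extended by zero. These lie in $\CD$ by
induction on the dimension of the cell.

As a first application, for $\CK\in\CD$ and $x\in F$ restriction gives
\begin{equation}\label{star}
R\Gamma(\St_F;\CK)\iso\CK_x ,
\end{equation}
because a box that meets $\St_F$ does so in a convex set containing $x$.

For a locally closed subset $i:Z\hookrightarrow\BA$ put
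$R\Gamma_Z(\CK)=R\Gamma(Z;i^!\CK)$, and let $H^k_Z(\CK)$ be its cohomology.

\subsection{Lemma}\label{pure} {\em If $\CK$ is perverse and $\dim F=r$, then
$H^k_{T_F}(\CK)=0$ for $k\neq-r$.}

{\bf Proof.} Let $X$ be a stratum of complex dimension $s$ that meets $T_F$. The
equations of $\overline X$ hold on $F$, so $X\cap T_F$ is open in
$F+\sqrt{-1}\,(\overline X\cap\BR^E)$. It is therefore a submanifold of $X$ of real
codimension $s-r$. The $!$-restriction of $\CK$ to $X$ has locally constant
cohomology in degrees $\geq-s$. Hence its $!$-restriction to $X\cap T_F$ lies in
degrees $\geq-r$. Filtering $T_F$ by the strata gives the vanishing for $k<-r$.

For $k>-r$ use descending induction on $r$. By (\ref{star}) there is an exact
sequence
$$
H^{k-1}(\St_F\setminus T_F;\CK)\lra H^k_{T_F}(\CK)\lra H^k(\CK_x),\qquad x\in F.
$$
The left term vanishes by induction, since $\St_F\setminus T_F$ is filtered by
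tubes over facets of dimension $>r$. The right term vanishes by perversity,
since $x$ lies in a stratum of dimension $r$. $\Box$

\subsection{} It follows that $\Cous_F(\CK):=H^{-\dim F}_{T_F}(\CK)$ is an exact
functor of the perverse sheaf $\CK$. Let $Z$ be a locally closed union of tubes,
filtered by the dimension of the facets. The connecting maps make
$\Cous_Z(\CK)=\bigoplus_{T_F\subset Z}\Cous_F(\CK)$ a complex, with $\Cous_F$ in
degree $-\dim F$. It is a subquotient of $\Cous_\BA(\CK)$. By the lemma it is the
entire first page of the spectral sequence of the filtration. So, naturally
in $\CK$,
\begin{equation}\label{cousin}
H^k_Z(\CK)=H^k(\Cous_Z(\CK)).
\end{equation}

\section{Standard sheaves}\label{standard}

\subsection{}\label{local} Let $j:U\hookrightarrow\BA$ be the complement of the
diagonals. The rank one local system $\CI$ on $U$ (\cite{fs}, 6.3 and 10.5) has a
basis section $s_w$ over the tube of each chamber $w$, with the following
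half-monodromies. When $t_a$ passes {\em above} $t_b$ from its right to its left,
$s_{\ldots ab\ldots}$ continues to $q_{ab}\,s_{\ldots ba\ldots}$. The group $\Sigma$
acts by $\sigma s_w=s_{\sigma w}$.

The complexes $\CI_!=j_!\CI[e]$ and $\CI_*=j_*\CI[e]$ are perverse, since $j$ is
an affine open embedding (\cite{bbd}, 4.1.3). The image of the canonical map
$m:\CI_!\to\CI_*$ is $\CI_{!*}$.

Fix a bijection $\eta:J\to\{1,\ldots,N\}$. Orient $\BR^E$ by listing first
$z_0,\ldots,z_n$ and then $J$ in the order $\eta$.

\subsection{Theorem}\label{diag} {\em There are isomorphisms of complexes
$$
\alpha_?:\BB^E_?\iso\Cous_\BA(\CI_?)
$$
respecting the decompositions by facets, such that $m\alpha_!=\alpha_*S$ and
$\alpha_?\sigma=\sgn(\sigma)\,\sigma\alpha_?$ for $\sigma\in\Sigma$. Composing
$\eta$ with a permutation multiplies them by its sign.}

{\bf Proof.} (a) {\em The case $*$.} By Poincar\'e duality, $H^k_Z(\CI_*)$ is the
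Borel--Moore homology $H^{BM}_{e-k}(Z\cap U;\CI)$, and the connecting maps are
the boundary maps.

Let $F=(E_r|\ldots|E_1)$. At a point of $T_F\cap U$ the numbers $y_a$, $a\in E_p$,
are distinct; let $w_p$ list $E_p$ in the order of increasing $y_a$. The
connected components of $T_F\cap U$ are thus indexed by the symbols
$\langle w_r|\ldots|w_1\rangle$. Each is the product of $F$ and an open convex cone
in $\BR^E$, so it is a cell of dimension $r+e$. Orient $F$ by the coordinates
$(\xi_2-\xi_1,\ldots,\xi_r-\xi_{r-1},\xi_1)$ and give the cell the product
orientation. The cell lies in the closure of the tube of the chamber
$w_r\cdots w_1$, and we equip it with the limit of the section
$s_{w_r\cdots w_1}$. These chains form a basis of $\Cous_F(\CI_*)$. Put
$$
\alpha_*[w_r^*|\ldots|w_1^*]=\langle w_r|\ldots|w_1\rangle .
$$

Consider the boundary of this chain along the face $\xi_{p+1}=\xi_p$. It consists
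of the cells $\langle\ldots|w|\ldots\rangle$, where $w$ is a shuffle of $w_{p+1}$
and $w_p$. Each has incidence number $(-1)^p$, since the $p$-th coordinate of $F$
vanishes on that face. To compare the sections, take a small ball in $U$ around
a point of such a cell. Pass from the chamber $\ldots w_{p+1}w_p\ldots$ to the
chamber $\ldots w\ldots$ inside the ball by adjacent transpositions, exchanging
once each pair $a\in E_{p+1}$, $b\in E_p$ such that $b$ precedes $a$ in $w$. For
such a pair $y_a>y_b$ on the ball, so by \ref{local} the exchange contributes
$q_{ab}$. We obtain the coefficient in (\ref{shuffle}). Thus $\alpha_*$ is an
isomorphism of complexes.

An element $\sigma\in\Sigma$ permutes the cells with their sections and the
oriented facets, and multiplies the orientation of $\BR^E$ by $\sgn(\sigma)$. The
choice of $\eta$ enters only through that orientation. This proves the
assertions about signs for $\alpha_*$. The maps constructed from $\alpha_*$ below
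inherit them.

(b) {\em The case $!$.} For any perverse $\CK$, write the component of the
differential that erases the bar between $E_{p+1}$ and $E_p$ as
$(-1)^p\partial$. The equation $d^2=0$ says that two bars may be erased in either
order. So erasing any set of bars gives a well defined map
$\partial_{F',F}:\Cous_{F'}(\CK)\to\Cous_F(\CK)$ for $F\leq F'$, natural in $\CK$.

For a chamber $w=a_e\cdots a_1$ the tube $T_w$ is open in $U$, so there is a
unique $c_w\in\Cous_w(\CI_!)$ with $m(c_w)=\langle a_e|\ldots|a_1\rangle$. For a
basis element belonging to the facet $F$ put
$$
\alpha_![w_r|\ldots|w_1]=\partial_{w,F}(c_w),\qquad w=w_r\cdots w_1 .
$$
This is a map of complexes, since the differential of $\BB^E_!$ erases bars with
the same signs. By (a), erasing bars for $\CI_*$ multiplies the letters in the
shuffle algebra. This is the definition of $S$, so $m\alpha_!=\alpha_*S$.

We show that $\alpha_!$ is bijective on the summand of $F$ by descending
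induction on $\dim F$. This is clear for chambers. Otherwise consider, on both
sides, the quotient complex formed by the facets $F'\geq F$. The geometric one is
acyclic by (\ref{cousin}) and (\ref{star}), because $\CI_!$ has zero stalks on
$F$. The algebraic one is a direct sum over the chambers $w\geq F$, and the
summand of $w$ is spanned by all ways to insert further bars into $w$. Singling
out one gap of $w$ at which $F$ has no bar exhibits this summand as the cone of
an isomorphism. So both complexes are acyclic. By induction $\alpha_!$ is
bijective on all their terms except possibly the last, which is the summand of
$F$. Hence it is bijective there too.

(c) {\em The case $!*$.} The functors $\Cous_F$ are exact, so $\Cous_\BA(\CI_{!*})$
is the image of $m$. By (b), $\alpha_*$ identifies it with
$S(\BB^E_!)=\BB^E_{!*}$. $\Box$

\chap{CHAPTER 3. Fusion.}

\section{Nearby and vanishing cycles}

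\subsection{}\label{halfplane} For an open subset $j_O:O\hookrightarrow X$ of a
space $X$, put $\CK^O=j_{O*}j_O^*\CK$. Let $f$ be a holomorphic function on a
complex manifold, and let $\CK$ be constructible in the complex sense. There are
functorial isomorphisms
\begin{equation}\label{half}
\Psi_f\CK\cong\CK^{\{\re f<0\}}\big|_{f=0},\qquad
\Phi_f\CK\cong\big(\underline{R\Gamma}_{\{\re f\geq0\}}\CK\big)\big|_{f=0},
\end{equation}
where $\Phi_f$ is normalized to preserve perversity; see \cite{kas}, 8.6 and
Exercise VIII.13, and \cite{fks}, \S2A. They express the triviality of the Milnor
fibration over a half-disc. Replacing $f$ by $-f$ gives isomorphic functors,
through a half-turn that we fix once and for all.

\subsection{}\label{fusion} Put $\BA_k=\{t_{z_0}=\cdots=t_{z_k}\}\subset\BA$, and
identify $\BC^J$ with the subspace on which all $t_{z_k}$ vanish. Let $\Psi_k$ be
the nearby cycles functor of $t_{z_k}-t_{z_0}$, from sheaves on $\BA_{k-1}$ to
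sheaves on $\BA_k$. The fusion functor of \cite{fs}, 10.3 is
$$
\psi\CK=(\Psi\CK)|_{\BC^J}[-n-1],\qquad\Psi=\Psi_n\cdots\Psi_1 .
$$
For a complex on $\BC^J$, let $\Phi$ denote the stalk at the origin of the
vanishing cycles of $\sum_{a\in J}t_a$. We compute it as local cohomology with
supports in $H=\{\sum_{a\in J}x_a\leq0\}$. The right sides of (\ref{half}) make
sense for all complexes of sheaves, and we use them to extend $\Psi$, $\psi$ and
$\Phi$ to such complexes.

Consider the following unions of tubes, the first open and the second closed:
$$
\Omega=\{x_{z_0}>x_{z_1}>\cdots>x_{z_n}\},\qquad
Z=\{x_a\leq x_{z_0}\text{ for all }a\in E\}.
$$

\subsection{Proposition}\label{nearby} {\em For $\CK\in\CD$ there are natural
isomorphisms, compatible with the action of $\Sigma$,
$$
(\psi\CK)_0\cong R\Gamma_\Omega(\CK)[-n-1],\qquad
\Phi(\psi\CK)\cong R\Gamma_{\Omega\cap Z}(\CK)[-n-1].
$$}

{\bf Proof.} We use the following remark. Let $Y$ be closed and convex, and $O$
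open and convex. Then $(B_Y)^O=0$ if $O\cap Y$ is empty, and
$B_Y\iso(B_Y)^O$ if $O\cap Y$ is dense in $Y$. Indeed, in the second case every
ball centered in $Y$ meets $O\cap Y$ in a non-empty convex set.

Let $Y$ be a box over $F=(E_r|\ldots|E_1)$. Call it {\em good} if
$T_F\subset\Omega$. By the remark, $(B_Y)^\Omega$ is $B_Y$ for good $Y$ and is zero
otherwise.

The function $x_{z_k}-x_{z_0}$ does not change sign on $Y\cap\BA_{k-1}$, so the set
where it is negative is empty or dense. This set is non-empty exactly when the
inequalities $x_{z_k}<x_{z_l}$, $l<k$, hold on $F$. For a strict inequality
that holds at a point of $\overline F$ holds on $F$. Conversely, take the real
point with coordinates $0$ on the blocks preceding that of $z_k$, and $-1$ on the
other blocks. Applying the remark $n$ times, we find that $\Psi B_Y$ is
$B_Y|_{\BA_n}$ for good $Y$ and is zero otherwise. Hence the adjunction maps
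$$
\Psi\CK\lra\Psi(\CK^\Omega)\longleftarrow\CK^\Omega|_{\BA_n}
$$
are isomorphisms on boxes, and so on $\CD$. Thus $\CK^\Omega\in\CD$ and
$$
\psi\CK\cong\CK^\Omega|_{\BC^J}[-n-1].
$$
By (\ref{star}) for the smallest facet, whose star is $\BA$, we have
$(\CK^\Omega)_0=R\Gamma(\BA;\CK^\Omega)=R\Gamma_\Omega(\CK)$. This is the first
isomorphism.

Since $Z\cap\BC^J\subset H$, restriction gives a map
$$
R\Gamma_{\Omega\cap Z}(\CK)=R\Gamma_Z(\CK^\Omega)\lra\Phi(\CK^\Omega|_{\BC^J}).
$$
It suffices to test it on a good box $Y$. If $z_0\in E_r$, then $Y\subset Z$ and
the map is the identity of $B$. If $z_0\notin E_r$, then $E_r\subset J$. In this
case consider
$$
Y\setminus Z=Y\cap\{x_a>x_{z_0}\}\quad(a\in E_r)
\qquad\text{and}\qquad (Y\cap\BC^J)\setminus H .
$$
Both are convex cones, and both contain the indicator vector of $E_r$. So the
source and the target of the map are zero. This gives the second isomorphism.

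All the maps used are restrictions and adjunctions for $\Sigma$-stable subsets,
so they commute with $\Sigma$. $\Box$

\subsection{} Let $\rho:\BC^J\to\mathcal A_\nu=\BC^J/\Sigma$ be the projection to
the configuration space. The sheaves of \cite{fs}, 10.5 are
$$
{}^\psi\CI_{\nu,?}={}^\psi\CI_\nu(\Lambda_0,\ldots,\Lambda_n)_?
=(\rho_*\psi\CI_?)^{\Sigma,-},
$$
where the superscript denotes the part on which $\Sigma$ acts by the sign. Let
$\Phi_\nu$ be the stalk at the origin of the vanishing cycles of $\sum t_a$ on
$\mathcal A_\nu$.

For $n=0$ no nearby cycles are taken, and translation gives
$\BA\cong\BC\times\BC^J$. So $\psi\CI_?$ is the $?$-extension of the restriction of
$\CI[N]$ to $U\cap\BC^J$. This local system has monodromy $q_{az_0}^2$ around
$t_a=0$. Hence ${}^\psi\CI_{\nu,?}$ is in this case the standard sheaf
$\CI_\nu(\Lambda_0)_?$ of \cite{fs}, 8.16. The next theorem therefore contains
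Theorems 8.18 and 8.23 of \cite{fs}, as well as 10.6 and 10.8.

\subsection{Theorem}\label{main} {\em For $?=\,!,\ *,\ !*$, the bijection $\eta$
determines isomorphisms
$$
\Phi_\nu({}^\psi\CI_{\nu,?})\iso(M_?)_\nu,\qquad
({}^\psi\CI_{\nu,?})_0\iso C^\bullet_{A_?}(M_?)_\nu
$$
in the derived category of vector spaces. They carry the canonical map $m$ to
$S$. Composing $\eta$ with a permutation multiplies them by its sign.}

{\bf Proof.} The map $\rho$ is finite and $\rho^{-1}(0)=\{0\}$. So the two left
sides are $\Phi(\psi\CI_?)^{\Sigma,-}$ and $(\psi\CI_?)_0^{\Sigma,-}$. By
\ref{nearby} and (\ref{cousin}), their cohomology is that of
$$
\Cous_{\Omega\cap Z}(\CI_?)^{\Sigma,-}[-n-1]\qquad\text{and}\qquad
\Cous_\Omega(\CI_?)^{\Sigma,-}[-n-1].
$$
The tube of $(E_r|\ldots|E_1)$ lies in $\Omega$ if and only if $z_0,\ldots,z_n$ lie
in distinct blocks, in this order from left to right. It lies in $Z$ if and only
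if $z_0\in E_r$. These are the conditions defining $G$ and $Q$ in \ref{bar}. By
\ref{diag} and \ref{sym}, the two complexes are therefore $Q_\nu[-n-1]$ and
$G_\nu[-n-1]$. Proposition \ref{algebra} finishes the identification of the
cohomology.

Every step carries $m$ to $m$ or to $S$, and $\eta$ enters only through
$\alpha_?$. Finally, a morphism in the derived category of vector spaces is the
same thing as a graded map of cohomology. $\Box$

\chap{CHAPTER 4. Roots of unity.}

\section{Irreducible objects}

\subsection{} Let $(I,\cdot)$ be a Cartan datum of finite type, simply laced or
not. Let $\zeta$ be a root of unity as in \cite{fs}, 11.1, and use the parameters
(\ref{param}) with $\zeta_i=\zeta^{i\cdot i/2}$. Let $\CC$ be the category of finite
dimensional weight-graded modules over the small quantum group (\cite{fs}, 11.3
and 12.2).

We need the following parts of its definition. The generators $E_i,F_i$ have
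weights $i',-i'$, where the $i'$ are linearly independent and
$\zeta_j^{\langle j,i'\rangle}=q_{ij}$. The remaining generators act by scalars on
weight spaces; in particular $\tilde K_i$ acts in weight $\lambda$ by
$\zeta_i^{\langle i,\lambda\rangle}$. Finally,
$$
E_iF_j-F_jE_i=\delta_{ij}\frac{\tilde K_i-\tilde K_i^{-1}}{\zeta_i-\zeta_i^{-1}},
\qquad \Delta F_i=F_i\otimes1+\tilde K_i^{-1}\otimes F_i .
$$
Every irreducible object of $\CC$ has a highest weight, and every weight occurs
in this way (\cite{ajs}, 4.1). Let $\fF$ act on the objects of $\CC$ by
$\theta_i\mapsto F_i$.

\subsection{Lemma}\label{irr} {\em The irreducible object $L$ of $\CC$ with highest
weight $\Lambda_k$ is isomorphic to $L_k$ as a graded $\fF$-module.}

{\bf Proof.} Put $\epsilon_i=\zeta_i^{-2}(\zeta_i-\zeta_i^{-1})E_i\tilde K_i^{-1}$ on
$L$. As $\tilde K_i^{-1}y=q(i,y)y$ and $q_{ii}=\zeta_i^2$, the commutation relation
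becomes (\ref{eps}). So the $\fF$-linear map $g:V_k\to L$ that takes $v_k$ to a
highest vector commutes with all $\epsilon_i$. Its image is a subobject, so $g$
is onto.

The subspace $\Ker g$ is graded, is stable under the $\epsilon_i$, and does not
contain $v_k$. By the definition of $S_k$ it lies in $\Ker S_k$. Conversely,
$\Ker S_k$ is graded and stable under the $\epsilon_i$, and also under the
$\theta_i$ since $S_k$ is symmetric. So $g(\Ker S_k)$ is a subobject of $L$ with no
vector of weight $\Lambda_k$, and it is zero. $\Box$

\subsection{Theorem}\label{mainC} {\em Let $L(\Lambda_0),\ldots,L(\Lambda_n)$ be
irreducible objects of $\CC$, let $\nu=\sum\nu_ii\in\BN[I]$, and put
$\lambda=\sum_k\Lambda_k-\sum_i\nu_ii'$. The bijection $\eta$ determines
isomorphisms
\begin{align*}
\Phi_\nu\big({}^\psi\CI_\nu(\Lambda_0,\ldots,\Lambda_n)_{!*}\big)&\iso
\big(L(\Lambda_0)\otimes\cdots\otimes L(\Lambda_n)\big)_\lambda,\\
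\big({}^\psi\CI_\nu(\Lambda_0,\ldots,\Lambda_n)_{!*}\big)_0&\iso
C^\bullet_\ff\big(L(\Lambda_0)\otimes\cdots\otimes L(\Lambda_n)\big)_\lambda .
\end{align*}
Composing $\eta$ with a permutation multiplies them by its sign.}

{\bf Proof.} By \ref{irr} and the formula for $\Delta F_i$, the tensor product
taken in $\CC$ is the $\ff$-module $M_{!*}$. The components of weight $\lambda$ are
those with subscript $\nu$, because the $i'$ are independent. Apply Theorem
\ref{main}. $\Box$

These are Theorems 12.7 and 12.8 of \cite{fs}.

\end{document}
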